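\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\title{Asymptotically sharp Ramsey bounds for two comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $n$-vertex union of two comparability graphs has a clique or an independent set of size $n^{1/3}$. Kor\'andi and Tomon showed that this is tight up to a factor of $(\log n/\log\log n)^{2/3}$, and asked whether that factor can be replaced by a constant. We prove that it can be replaced by $1+o(1)$.

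More generally, the largest union of two comparability graphs with clique number at most $k$ and independence number at most $t$ has $(1-o(1))tk^2$ vertices, whenever $k\to\infty$ and $t\ge\exp((\log k)^{9/10})$. Our method also gives new bounds for unions of more graphs. For example, there are unions of three comparability graphs whose cliques and independent sets have size at most $n^{2/7+o(1)}$.
\end{abstract}

\section{Introduction}

Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik \cite{LMPT} proved that any $n$ convex sets in the plane include $n^{1/5}$ that are pairwise disjoint or pairwise intersecting. Geometry enters their proof only through the fact that the disjoint pairs can be described by four partial orders. This raises the question of how much can be deduced from such a description alone.

The \emph{comparability graph} of a partial order joins two elements if they are comparable. We write $\omega(G)$ and $\alpha(G)$ for the clique number and the independence number of $G$, and call a set of vertices \emph{homogeneous} if it is a clique or an independent set. The combinatorial part of the above proof is the following inequality (see \cite{DT}).

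\begin{prop}\label{prop:basic}
An $n$-vertex union $G$ of $r$ comparability graphs satisfies $n\le\alpha(G)\omega(G)^r$.
\end{prop}

\begin{proof}
Comparability graphs are perfect, so each of the $r$ graphs has a proper coloring with $\omega(G)$ colors. The common refinement of these colorings splits $G$ into at most $\omega(G)^r$ independent sets.
\end{proof}

Let $f_r(n)$ be the minimum of $\max\{\alpha(G),\omega(G)\}$ over all $n$-vertex unions of $r$ comparability graphs, so that $f_r(n)\ge n^{1/(r+1)}$. Dumitrescu and T\'oth \cite{DT}, who introduced this function, obtained upper bounds with exponent $(1+\log_2r)/r$ in general and $0.4118$ for $r=2$. Kor\'andi and Tomon \cite{KT} found the correct exponent for two graphs by proving
\[ f_2(n)\le n^{1/3}\left(\frac{\log n}{\log\log n}\right)^{2/3}, \]
and posed the problem of deciding whether $f_2(n)=O(n^{1/3})$. We answer this question, and also determine the leading constant.

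\begin{theorem}\label{thm:main}
$f_2(n)=(1+o(1))n^{1/3}$.
\end{theorem}

Recently, Cames van Batenburg, Chudnovsky, Cook, Davies, Kim and Oum \cite{CCC}, building on work of Pach and Tomon \cite{PT}, showed that Proposition~\ref{prop:basic} can hold with equality for every $r$ and every clique number $k$. Their examples contain a subgraph of chromatic number $k^r$ and girth at least $3k-2$. The independence number is therefore at least exponential in $k$, so these examples do not give good bounds on $f_r(n)$. We show that for $r=2$, the inequality remains asymptotically tight even when the independence number is much smaller than $k$. Theorem~\ref{thm:main} is the case $t=k$ of this result.

\begin{theorem}\label{thm:off}
For every $\eps>0$ there is a $k_0$ with the following property. If $k\ge k_0$ and $t\ge\exp((\log k)^{9/10})$, then some union $G$ of two comparability graphs has $\omega(G)\le k$, $\alpha(G)\le t$ and at least $(1-\eps)tk^2$ vertices.
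\end{theorem}

Having examples with such small independent sets is also useful when $r\ge3$.

\begin{theorem}\label{thm:more}
Fix $r\ge3$ and let $d=\lfloor\log_2r\rfloor+1$. Then $f_r(n)\le n^{\gamma_r+o(1)}$, where
\[ \gamma_r=\frac{r-1}{2r-1+d(r-2)}. \]
\end{theorem}

For instance, $\gamma_3=2/7$ and $\gamma_4=3/13$. For $3\le r\le50$, the exponent $\gamma_r$ is smaller than both $1/3$ and $(1+\log_2r)/r$, but it does not match the lower bound $1/(r+1)$.

Section~\ref{sec:order} contains our basic construction, which already gives $f_2(n)=O(n^{1/3})$. We refine it in Section~\ref{sec:constant} to prove Theorems~\ref{thm:main} and~\ref{thm:off}. Theorem~\ref{thm:more} is proved in Section~\ref{sec:more}, and Section~\ref{sec:remarks} lists what remains open. Logarithms are natural unless a base is shown.

\section{The order of magnitude}\label{sec:order}

As in \cite{KT}, we place the vertices on a square grid, use one order for increasing pairs and one for decreasing pairs, and make certain pairs incomparable. In \cite{KT}, these pairs lie in a common row or column. We use dyadic boxes of all aspect ratios instead, and control them by parity conditions. Families of boxes with a fixed area and varying aspect ratio have been used before in coloring problems, for example in \cite{T}.

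Throughout the paper, $m$ is a sufficiently large integer, and
\[ K=2^m,\qquad w=\lceil m^{6/7}\rceil,\qquad s=\lceil m^{2/3}\rceil,\qquad Q=(2m)^s. \]
The areas of our boxes will be specified by the following set.

\begin{lemma}\label{lem:D}
There is a set $D\subs\{0,\dots,2m-2\}$ such that
\begin{enumerate}
\item[(i)] $|D|\le7w$, $\min D\ge\sqrt m$, and $D$ contains all integers in $[2m-4w,2m-2]$;
\item[(ii)] any $w$ consecutive elements of $\{0,\dots,2m-2\}$ include at least $m^{5/7}/2$ elements of $D$;
\item[(iii)] $A+B$ intersects $D$ whenever $A,B\subs\{0,\dots,m-1\}$ have size $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each element of $\Z_{2m}=\{0,\dots,2m-1\}$ in $D_0$ independently with probability $\eta=m^{-1/7}$, and let $g=\mathbf 1_{D_0}-\eta$. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ we have $|D_0|\le3w$, every interval of length $w$ contains at least $\frac23m^{5/7}$ elements of $D_0$, and
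\[ \Big|\sum_{\ell}g(\ell)e^{2\pi i\ell\xi/(2m)}\Big|\le\sqrt m\log m\qquad\text{for all }\xi\in\Z_{2m}. \]
These absolute values are the singular values of the matrix $(g(x+y))_{x,y\in\Z_{2m}}$. So for $A,B$ as in (iii), the number of pairs in $A\times B$ with sum in $D_0$ is at least $\eta s^2-s\sqrt m\log m$. This exceeds $s(\sqrt m+1)$, as $\eta s\ge m^{11/21}$. Each sum arises from at most $s$ pairs, so one of these sums is at least $\sqrt m$. To obtain $D$, remove $2m-1$ and all elements below $\sqrt m$ from $D_0$, and add the integers in $[2m-4w,2m-2]$.
\end{proof}

Fix such a set $D$, and let $a=2^{|D|}$. Note that both $a$ and $Q$ are $K^{o(1)}$.

Let $\Gamma=\{0,\dots,K-1\}^2$. We write coordinates in binary as $x=x_0x_1\dots x_{m-1}$, starting with the most significant digit, and set $x_h=0$ for $h\ge m$. For $0\le i,j\le m$, a \emph{box of shape $(i,j)$} is a set of points $(x,y)\in\Gamma$ obtained by prescribing the first $i$ digits of $x$ and the first $j$ digits of $y$. Its \emph{depth} is $i+j$. If $i,j<m$, then the four values of $(x_i,y_j)$ split it into four \emph{quarters}.

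Our vertex set is $V_0=\Gamma\times\F_2^D$. The \emph{position} of a vertex $(x,y,z)$ is $(x,y)$, and we say that a vertex lies in a subset of $\Gamma$ if its position does. For every $\ell\in D$ and every box $R$ of shape $(i,j)$ with $i+j=\ell+1$, we give the vertices in $R$ the labels
\[ \lambda_R(x,y,z)=z_\ell+\sum_{h=0}^{i-1}x_hy_{\ell-h}\in\F_2. \]
Two vertices are \emph{$\ell$-separated} if some box of depth $\ell+1$ contains both and gives them different labels. They are \emph{separated} if this happens for some $\ell\in D$. In particular, distinct vertices in the same position are separated. Let $G_0$ be the graph on $V_0$ in which two distinct vertices are adjacent if they are not separated.

For points of $\Z^2$, write $(x,y)\preceq_1(x',y')$ if $x\le x'$ and $y\le y'$, and write $(x,y)\preceq_2(x',y')$ if $x\ge x'$ and $y\le y'$. For $u,v\in V_0$ and $e\in\{1,2\}$, let $u<_ev$ if $u$ and $v$ are adjacent and their positions are in the relation $\preceq_e$.

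\begin{claim}\label{cl:orders}
The relations $<_1$ and $<_2$ are partial orders, and $G_0$ is the union of their comparability graphs.
\end{claim}

\begin{proof}
Suppose that $u<_ev<_ev'$. The three positions are distinct and form a $\preceq_e$-chain. Hence any labeled box $R$ containing $u$ and $v'$ also contains $v$, and $\lambda_R(u)=\lambda_R(v)=\lambda_R(v')$. This shows that $u<_ev'$. The second statement holds because any two points are comparable in $\preceq_1$ or $\preceq_2$.
\end{proof}

\begin{prop}\label{prop:alpha0}
$\alpha(G_0)\le a$.
\end{prop}

\begin{proof}
Let $R,R'$ be boxes of depth $\ell+1$ with shapes $(i,j)$ and $(i',j')$, where $i<i'$. On $R\cap R'$, the difference $\lambda_{R'}-\lambda_R=\sum_{i\le h<i'}x_hy_{\ell-h}$ is constant, because $h<i'$ and $\ell-h<j$ in every term. So $\ell$-separated vertices have different labels in \emph{every} box of depth $\ell+1$ that contains both.

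We prove by induction on $|D'|$ that if $D'\subs D$, and any two vertices of a set $I$ are $\ell$-separated for some $\ell\in D'$, then $|I|\le2^{|D'|}$. We may assume that $|I|\ge2$, so $D'\neq\emptyset$. Let $R_0$ be the smallest box containing $I$, and let $(i,j)$ be its shape. Then $R_0$ is also the smallest box containing some two vertices of $I$. This is clear if $i=m$ or $j=m$. Otherwise, neither $x_i$ nor $y_j$ is constant on $I$, so some two vertices differ in both of these digits.

It follows that $R_0$ has depth at least $\ell+1$, where $\ell=\min D'$. Take a box $R\supseteq R_0$ of depth $\ell+1$, and split $I$ into two parts according to $\lambda_R$. Neither part has an $\ell$-separated pair, so both have size at most $2^{|D'|-1}$.
\end{proof}

We turn to cliques. Given $S\subs\Gamma$, call a box \emph{full} if it has four quarters and $S$ meets all of them. We say that $S$ is \emph{thin} if no full box has its depth in $D$.

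\begin{claim}\label{cl:thin}
The positions of the vertices of a clique in $G_0$ are distinct and form a thin set.
\end{claim}

\begin{proof}
We have already seen that adjacent vertices have distinct positions. Suppose that a box of shape $(i,j)$ with $\ell=i+j\in D$ contains vertices $v_{00},v_{01},v_{10},v_{11}$ of the clique, indexed by $(x_i,y_j)$. Let $\mu=z_\ell+\sum_{h<i}x_hy_{\ell-h}$. The two halves of shape $(i,j+1)$ are labeled by $\mu$, and the two halves of shape $(i+1,j)$ are labeled by $\mu+x_iy_j$. Therefore
\[ \mu(v_{11})=\mu(v_{01})=\mu(v_{00})=\mu(v_{10})=\mu(v_{11})+1, \]
a contradiction.
\end{proof}

For a thin set $S$, let $N(i,j)$ denote the number of boxes of shape $(i,j)$ that meet $S$. We first prove a rough bound on these numbers, and then use it to deduce a precise one.

\begin{lemma}\label{lem:rough}
Let $S$ be thin, and let $T\subs\{0,1\}^i\times\{0,1\}^j$ be obtained by truncating the two coordinates of its points to $i$ and $j$ digits. There is a partition $T=T'\cup T''$ such that each second coordinate occurs at most $Q$ times in $T'$, and each first coordinate occurs at most $Q$ times in $T''$. In particular, $N(i,j)\le Q(2^i+2^j)$.
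\end{lemma}

\begin{proof}
Call $h$ a \emph{fork} of $(x,y)\in T$ if there is an $(x',y)\in T$ such that $x$ and $x'$ first differ in digit $h$. Let $T'$ consist of the elements with fewer than $s$ forks. Two elements $(x,y),(x',y)\in T'$ that first differ in digit $h$ have the same forks up to and including $h$. So for fixed $y$, an element of $T'$ is determined by the sequence of its digits at its forks, padded with zeros to length $s$. This leaves at most $2^s\le Q$ possibilities.

Now fix $x$ and an $s$-element set $A$, and consider the elements $(x,y)\in T$ for which every member of $A$ is a fork. Suppose that two of them first differ in digit $g$ of the second coordinate. For each $h\in A$, these two elements and the two that witness the fork $h$ give a full box of shape $(h,g)$. Hence $A+g$ is disjoint from $D$. By Lemma~\ref{lem:D}(iii), fewer than $s$ values of $g$ have this property, so there are at most $2^s$ such elements. Summing over the at most $m^s$ choices of $A$, we see that $x$ occurs at most $Q$ times in $T''=T\setminus T'$.
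\end{proof}

\begin{lemma}\label{lem:precise}
For every thin set and all $0\le i,j\le m$, we have $N(i,j)\le N(i,0)+N(0,j)+K/m$.
\end{lemma}

\begin{proof}
Let $c(i,j)$ be the number of full boxes of shape $(i,j)$, where $i,j<m$. We claim that
\begin{equation}\label{eq:full}
c(i,j)\le2QK\cdot2^{-m^{5/7}/2}.
\end{equation}
By symmetry and Lemma~\ref{lem:D}(i), we may assume that $j\le i$ and $i+j<2m-4w$, so $j<m-2w$. If $i\le m-w$, then $c(i,j)\le N(i,j)\le2QK2^{-w}$ by Lemma~\ref{lem:rough}, which is enough.

If $i>m-w$, group the full boxes of shape $(i,j)$ by the box of shape $(i-w,j)$ that contains them. There are at most $N(i-w,j)\le2QK2^{-w}$ groups. Suppose that the $x$-prefixes of two boxes in a group first differ in digit $h$. Both boxes contain points of $S$ with both values of $y_j$, so the box of shape $(h,j)$ containing them is full, and $h+j\notin D$. By Lemma~\ref{lem:D}(ii), this excludes at least $m^{5/7}/2$ of the $w$ possible values of $h$. Each group thus has size at most $2^{w-m^{5/7}/2}$, proving \eqref{eq:full}.

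As $\log Q=O(m^{2/3}\log m)$ and $2/3<5/7$, the total number of full boxes is at most $K/m$. Finally,
\[ N(i+1,j+1)-N(i+1,j)-N(i,j+1)+N(i,j)\le c(i,j). \]
Indeed, a box of shape $(i,j)$ contributes $1$ to the left-hand side if it is full, $-1$ if $S$ meets exactly two of its quarters and these are opposite, and $0$ otherwise. Summing these inequalities over a rectangle of shapes gives $N(i,j)-N(i,0)-N(0,j)+N(0,0)\le K/m$.
\end{proof}

In particular, $\omega(G_0)\le2K+K/m$. So the vertex-disjoint union of $K/a$ copies of $G_0$ has $K^3$ vertices and no homogeneous set larger than $3K$. Passing to induced subgraphs, we get $f_2(n)=O(n^{1/3})$.

Here the two comparability graphs can be made edge-disjoint, as they are in \cite{KT}. It suffices to remove the pairs in a common column from $<_1$, and the pairs in a common row from $<_2$. In what follows, however, we keep these pairs in both orders.

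\section{The leading constant}\label{sec:constant}

Our bounds for $G_0$ miss Proposition~\ref{prop:basic} by a factor of $4$. We gain one factor of $2$ by modifying the graph at small scales, and another by gluing copies of the result together at large scales. Both steps use the following lemma.

\begin{lemma}\label{lem:glue}
Let $\cF,\cF',\Omega$ be nonempty finite sets, and let $g:\cF\times\cF'\times\Omega\to[0,1]$ be such that $g(F,F',\cdot)$ has average at most $\mu$ for all $F,F'$. Let $\delta>0$, and let $L$ be a positive integer with $\delta^2L\ge\log(|\cF||\cF'|)$. Then there is a map $\sigma:[L]^2\to\Omega$ such that
\[ \sum_{p,q\in[L]}g(F_p,F'_q,\sigma(p,q))\le(\mu+\delta)L^2 \]
for all $F_1,\dots,F_L\in\cF$ and $F'_1,\dots,F'_L\in\cF'$.
\end{lemma}

\begin{proof}
Choose the values of $\sigma$ independently and uniformly. By Hoeffding's inequality and a union bound, the probability of failure is at most $(|\cF||\cF'|)^Le^{-2\delta^2L^2}<1$.
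\end{proof}

In this section, $W\ge4$ is a fixed power of $2$ and $\Lambda=W^2$. Asymptotic notation refers to $m\to\infty$, and may depend on $W$.

\subsection{Small scales}

A \emph{window} is a box of size $\Lambda\times\Lambda$, and a \emph{strip} is a box of size $\Lambda\times K$ or $K\times\Lambda$. The \emph{residue} of a vertex of $G_0$ is its position reduced modulo $\Lambda$ in both coordinates. Let $\Omega$ be the set of the $\Lambda^2/2$ residues with even coordinate sum, and let $L=a^2m^2$. For a map $\sigma:[L]^2\to\Omega$ to be chosen below, set
\[ V_1=\{(v,p,q)\in V_0\times[L]^2: v\text{ has residue }\sigma(p,q)\}. \]
Then $|V_1|=\rho K^2$, where $\rho=aL^2/\Lambda^2$. The position of $(v,p,q)$ is that of $v$. We define
\begin{itemize}
\item $(v,p,q)<_1(v',p',q')$ if $v<_1v'$, and either $p=p'$ or no strip contains both $v$ and $v'$;
\item $(v,p,q)<_2(v',p',q')$ if $v<_2v'$, and either $q=q'$ or no strip contains both $v$ and $v'$.
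\end{itemize}
A strip that contains both ends of a chain in $G_0$ contains the whole chain, so these relations are transitive. Let $G_1$ be the union of their comparability graphs.

\begin{prop}\label{prop:alpha1}
We can choose $\sigma$ so that $\alpha(G_1)\le(2+o(1))\rho$.
\end{prop}

\begin{proof}
Consider any $\sigma$ and any independent set $I$ of $G_1$. Let $F_p$ be the set of all $v$ with $(v,p,q)\in I$ for some $q$, and let $F'_q$ be the set of all $v$ with $(v,p,q)\in I$ for some $p$. Then $F_p$ is a $<_1$-antichain and $F'_q$ is a $<_2$-antichain in $V_0$.

We first show that $|F_p|\le2\Lambda a^2$. Adjacent vertices of $G_0$ in a common row or column are comparable in both orders. So by Proposition~\ref{prop:alpha0}, $F_p$ has at most $a$ elements in each row or column, and at most $\Lambda a$ in each strip. We can therefore greedily select at least $|F_p|/(2\Lambda a)$ of its elements, no two in a common strip. These are independent in $G_0$, since an edge between them would give an edge in $I$. Hence $|F_p|/(2\Lambda a)\le a$. The same argument applies to $F'_q$.

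Let $\cF$ and $\cF'$ be the families of $<_1$-antichains and $<_2$-antichains in $V_0$ of size at most $2\Lambda a^2$. They do not depend on $\sigma$, and $\log(|\cF||\cF'|)=O(a^2m)=o(L)$. For $\xi\in\Omega$, let $g(F,F',\xi)$ be the number of vertices of $F\cap F'$ with residue $\xi$, divided by $a$. Since $F\cap F'$ is independent in $G_0$, we have $\sum_{\xi}g(F,F',\xi)\le1$. Apply Lemma~\ref{lem:glue} with $\mu=2/\Lambda^2$ and $\delta=o(1)$. For the resulting $\sigma$, every independent set satisfies
\[ |I|\le a\sum_{p,q}g(F_p,F'_q,\sigma(p,q))\le(2/\Lambda^2+o(1))aL^2=(2+o(1))\rho.\qedhere \]
\end{proof}

Thus the ratio of the number of vertices to the independence number is at least about $K^2/2$, compared to $K^2$ for $G_0$. In return, our bound on the clique number is halved. Call the boxes of shape $(m-1,0)$ \emph{double columns}, and those of shape $(0,m-1)$ \emph{double rows}.

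\begin{prop}\label{prop:omega1}
If a clique $C$ of $G_1$ meets $\nu$ double columns and double rows in total, then $|C|\le\nu+3K/\Lambda$.
\end{prop}

\begin{proof}
By Claim~\ref{cl:thin}, the positions of $C$ are distinct and form a thin set. Let $C'$ be the part of $C$ in some window that it meets. Within a window, the pair $(p,q)$ determines the position, so the vertices of $C'$ have distinct pairs $(p,q)$. As they are adjacent and lie in a common strip, any two of these pairs agree in a coordinate. Hence all of them agree in the same coordinate and differ in the other. This means that $C'$ is a chain in $<_1$ or in $<_2$.

Suppose that $C'$ meets $c$ double columns and $c'$ double rows. Delete all other double columns and double rows, and close the gaps. This preserves the parity of all coordinates, so we obtain a monotone sequence of points with even coordinate sum in a $2c\times2c'$ grid. Consecutive points have $\ell_1$-distance at least $2$, so $2(|C'|-1)\le(2c-1)+(2c'-1)$. That is, $|C'|\le c+c'$.

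Let $(m',m')$ be the shape of the windows, so that $2^{m'}=K/\Lambda$. Summing over the windows and applying Lemma~\ref{lem:precise}, we get
\[ |C|\le N(m-1,m')+N(m',m-1)\le\nu+2K/\Lambda+2K/m\le\nu+3K/\Lambda.\qedhere \]
\end{proof}

\subsection{Large scales}

Divide $\Gamma$ into $W^2$ square \emph{blocks} of side $K/W$, indexed by $[W]^2$ in the natural way. For $c,c'\in\Z^2$, write $c\ll_ec'$ if $c\preceq_ec'$ and the two points differ in both coordinates. If $u,v\in V_1$ lie in blocks $c,c'$, then
\begin{equation}\label{eq:blocks}
u<_ev\ \text{ implies }\ c\preceq_ec',\qquad\text{and}\qquad c\ll_ec'\ \text{ implies }\ u<_ev.
\end{equation}
For the second implication, note that any box containing both $u$ and $v$ has depth less than $2\log_2W$. Such a box is not a strip, and it is not labeled because $\min D\ge\sqrt m$.

Let $M$ be an integer with $W^2\le M\le2W^2$, and let $\theta(x,y)=(y,x)$. Take disjoint copies $H_{p,q}$ of $G_1$ for $p,q\in[m]$, and a map $\tau:[m]^2\to[M]^2\times\{\id,\theta\}$ to be chosen below. If $\tau(p,q)=(b,b',\vartheta)$ and $v$ is a vertex of $H_{p,q}$ in block $c$, set
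\[ \pi_1(v)=\vartheta(c)+(b,b),\qquad\pi_2(v)=c+(-b',b'). \]
We keep both orders within each copy. For $u\in H_{p,q}$ and $v\in H_{p',q'}$ in different copies, we define
\begin{itemize}
\item $u<_1v$ if $p=p'$ and $\pi_1(u)\ll_1\pi_1(v)$;
\item $u<_2v$ if $q=q'$ and $\pi_2(u)\ll_2\pi_2(v)$.
\end{itemize}
To check transitivity, let $u<_1v<_1v'$ be vertices that are not all in the same copy. They share the index $p$, and $\pi_1(u)\preceq_1\pi_1(v)\preceq_1\pi_1(v')$, with $\ll_1$ holding in at least one step. So $\pi_1(u)\ll_1\pi_1(v')$. Then $u<_1v'$ by definition, or by \eqref{eq:blocks} if $u$ and $v'$ lie in the same copy. The argument for $<_2$ is identical. Let $G_2$ be the union of the two comparability graphs. It has $m^2\rho K^2$ vertices.

\begin{prop}\label{prop:omega2}
$\omega(G_2)\le(1+5/W)MK/W$.
\end{prop}

\begin{proof}
The index pairs of the copies met by a clique $C$ pairwise agree in a coordinate, so they all agree in the same one. Suppose that they share $p$; the other case is the same with $\pi_2$ in place of $\pi_1$. Then vertices of $C$ in different copies are comparable in $<_1$, so their $\pi_1$-images differ in both coordinates.

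Each coordinate of $\pi_1$ takes at most $M+W$ values. Hence $C$ meets at most $M+W$ copies, and the number of rows and columns of blocks that it meets, summed over the copies, is at most $2(M+W)$. Each of these consists of $K/(2W)$ double rows or double columns. Applying Proposition~\ref{prop:omega1} in each copy gives
\[ |C|\le(M+W)\left(\frac KW+\frac{3K}{W^2}\right)\le\left(1+\frac5W\right)\frac{MK}W.\qedhere \]
\end{proof}

For the independent sets, we need a fact about lattice paths. A two-way infinite path in $\Z^2$ is \emph{falling} if every step goes right or down, and \emph{rising} if every step goes right or up. Given a falling path $P$ and a rising path $P'$, call $(b,b',\vartheta)\in\Z^2\times\{\id,\theta\}$ a \emph{crossing} if some $c\in[W]^2$ satisfies
\begin{equation}\label{eq:cross}
\vartheta(c)+(b,b)\in P\qquad\text{and}\qquad c+(-b',b')\in P'.
\end{equation}

\begin{claim}\label{cl:cross}
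There are at most $W^2+2W$ crossings.
\end{claim}

\begin{proof}
The translates of $P$ by integer multiples of $(1,1)$ partition $\Z^2$, and so do the translates of $P'$ by integer multiples of $(-1,1)$. Let $E$ and $E'$ be the sets of edges of the grid graph on $[W]^2$ that lie on these translates of $P$ and $P'$, respectively. Both are forests. An edge of $E$ leaves every point outside the last column and the bottom row, so $|E|\ge(W-1)^2$.

For fixed $\vartheta$, each $c\in[W]^2$ satisfies \eqref{eq:cross} with exactly one pair $(b,b')$, and the two ends of an edge in $\vartheta(E)\cap E'$ give the same pair. So there are at most $W^2-|\vartheta(E)\cap E'|$ crossings with this $\vartheta$.

Among the edges between the lines $x+y=h$ and $x+y=h+1$, the set $E'$ contains either exactly the horizontal ones or exactly the vertical ones. The reflection $\theta$ swaps these two classes. Thus $E'$ contains exactly one of any edge and its mirror image, and $|E\cap E'|+|\theta(E)\cap E'|=|E|$. The number of crossings is therefore at most $2W^2-(W-1)^2\le W^2+2W$.
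\end{proof}

\begin{prop}\label{prop:alpha2}
We can choose $\tau$ so that $\alpha(G_2)\le(1+o(1))(W^2+2W)m^2\rho/M^2$.
\end{prop}

\begin{proof}
A finite set with no pair in the relation $\ll_1$ lies on a falling path, and a finite set with no pair in the relation $\ll_2$ lies on a rising path. Fix such a path for every such subset of $\{-M-W,\dots,M+W\}^2$. This gives a family $\cF$ of falling paths and a family $\cF'$ of rising paths, whose sizes are bounded in terms of $W$. Let $g(P,P',\cdot)$ be the indicator function of the crossings of $P$ and $P'$ in $[M]^2\times\{\id,\theta\}$. By Claim~\ref{cl:cross}, its average is at most $\mu=(W^2+2W)/(2M^2)$. Let $\tau$ be the map given by Lemma~\ref{lem:glue}, with $m$ in place of $L$ and with $\delta=o(1)$.

Let $I$ be independent in $G_2$. For each $p$, the set $\pi_1(I\cap\bigcup_qV(H_{p,q}))$ has no pair in the relation $\ll_1$, so it lies on some $P_p\in\cF$. Similarly, $\pi_2(I\cap\bigcup_pV(H_{p,q}))$ lies on some $P'_q\in\cF'$. If $I$ meets $H_{p,q}$, then $\tau(p,q)$ is a crossing of $P_p$ and $P'_q$. So $I$ meets at most $(\mu+o(1))m^2$ copies, and by Proposition~\ref{prop:alpha1} it has at most $(2+o(1))\rho$ vertices in each.
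\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Fix $W$ large in terms of $\eps$, and let $k'=k/(1+5/W)$. Choose $K=2^m$ with $WK\le k'<2WK$, and let $M=\lfloor k'W/K\rfloor$. Then $W^2\le M\le2W^2$ and $(1-W^{-2})k'\le MK/W\le k'$. For large $k$, Propositions~\ref{prop:omega2} and~\ref{prop:alpha2} give $\omega(G_2)\le k$ and
\[ \frac{|V(G_2)|}{\alpha(G_2)}\ge(1-o(1))\frac{(MK/W)^2}{1+2/W}\ge(1-\eps/2)k^2. \]
Moreover, $\alpha(G_2)=O(m^2\rho)=O(m^6a^5)=\exp(O((\log k)^{6/7}))$, which is at most $\eps t/2$ for large $k$. So we can take $G$ to be the vertex-disjoint union of $\lfloor t/\alpha(G_2)\rfloor$ copies of $G_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Proposition~\ref{prop:basic}. For the upper bound, fix $0<\eps<1$, apply Theorem~\ref{thm:off} with $k=t=\lceil(n/(1-\eps))^{1/3}\rceil$, and take an induced subgraph on $n$ vertices.
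\end{proof}

\section{More than two partial orders}\label{sec:more}

We prove Theorem~\ref{thm:more} by combining two graphs, one with very small independent sets and one with large ones. The first is a higher-dimensional version of $G_0$.

\begin{lemma}\label{lem:dense}
For fixed $d\ge2$, some union of $2^{d-1}$ comparability graphs on $K^d$ vertices has clique number at most $K^{1+o(1)}$ and independence number $K^{o(1)}$.
\end{lemma}

\begin{proof}
The vertices are the points $u=(u^1,\dots,u^d)\in\{0,\dots,K-1\}^d$. For $p<q$, let $\psi_{pq}(u)=(u^p,u^q,0)\in V_0$. Join two distinct points if none of the maps $\psi_{pq}$ sends them to a separated pair. For each $\xi\in\{-1,1\}^d$ with $\xi_1=1$, let $u<_\xi v$ if $u$ and $v$ are adjacent and $\xi_pu^p\le\xi_pv^p$ for all $p$. These $2^{d-1}$ relations cover the edges. They are transitive as in Claim~\ref{cl:orders}, since a box containing the projections of both ends of a chain contains the projection of the whole chain.

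Let $C$ be a clique. Its projection to any two coordinates $p<q$ is thin, so Lemma~\ref{lem:rough} with $i=j=m$ splits this projection into two parts $T'$ and $T''$. Assign to each $u\in C$ a tournament on $[d]$, with $q\to p$ if $(u^p,u^q)\in T'$, and $p\to q$ otherwise. Every tournament has a directed Hamiltonian path. Choosing the coordinates one by one along this path, we see that at most $KQ^{d-1}$ points get the same tournament. Hence $|C|\le2^{\binom d2}KQ^{d-1}=K^{1+o(1)}$.

Now fix $p<q$. The graph joining distinct points whose $\psi_{pq}$-images are not separated arises from an induced subgraph of $G_0$ by replacing vertices with cliques. It is thus a union of two comparability graphs with independence number at most $a$. By Proposition~\ref{prop:basic}, any $N$ points include at least $\sqrt{N/a}$ whose images are pairwise not separated. Applying this to all pairs $p<q$ in turn, we find a clique of our graph of size at least $N^{1/J}/a$ among any $N$ points, where $J=2^{\binom d2}$. So its independent sets have size at most $a^J=K^{o(1)}$.
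\end{proof}

\begin{lemma}\label{lem:sparse}
For fixed $r\ge2$, some union of $r$ comparability graphs on $K^{2r-1}$ vertices has clique number $O(K\log K)$ and independence number $O(K^{r-1}\log K)$.
\end{lemma}

\begin{proof}
For each vertex $v$ and each $e\in[r]$, choose $\phi_e(v)\in[K^{r-1}]$ and $h_e(v)\in[K]$ independently and uniformly. Let $u<_ev$ if $\phi_e(u)=\phi_e(v)$ and $h_e(u)<h_e(v)$. We use that a binomial random variable with mean $\mu$ is at least $x$ with probability at most $2^{-x}$ when $x\ge6\mu$.

Every independent set is contained in $\{v:h_e(v)=g_e(\phi_e(v))\text{ for all }e\}$ for some functions $g_e:[K^{r-1}]\to[K]$. There are $K^{rK^{r-1}}$ choices for these functions, and for each choice the set has expected size $K^{r-1}$. So the bound on independent sets holds with probability $1-o(1)$.

For $e\ne e'$, the expected number of vertices with prescribed values of $\phi_e$, $h_e$ and $\phi_{e'}$ is $1$. With probability $1-o(1)$, all these numbers are $O(\log K)$. Let $C$ be a clique. Each of its vertices agrees with a fixed vertex of $C$ in some $\phi_e$. So $C$ splits into at most $rK$ parts, on each of which some pair $(\phi_e,h_e)$ is constant. Within such a part, each vertex agrees with a fixed vertex of the part in some $\phi_{e'}$ with $e'\neq e$. Hence every part has size $O(\log K)$.
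\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
We use blow-ups, as in \cite{DT}. The lexicographic product of $G$ and $H$ is obtained by substituting a copy of $H$ for every vertex of $G$. The number of vertices, the clique number and the independence number are all multiplicative under this operation. If $G$ and $H$ are unions of $r$ comparability graphs, then so is their product, as we can substitute the $e$th order of $H$ into the $e$th order of $G$.

Since $2^{d-1}\le r$, we can take the product of the graph from Lemma~\ref{lem:sparse} with $r-2$ copies of the graph from Lemma~\ref{lem:dense}. It has $K^{2r-1+d(r-2)}$ vertices, and its homogeneous sets have size at most $K^{r-1+o(1)}$. Choose the least $K=2^m$ for which there are at least $n$ vertices, and pass to an induced subgraph.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Proposition~\ref{prop:basic} only uses perfection, so Theorems~\ref{thm:main} and~\ref{thm:off} also give the correct asymptotics for unions of two perfect graphs.

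We have not optimized the lower bound on $t$ in Theorem~\ref{thm:off}, but it cannot be dropped. By a theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, any graph with $\alpha(G)\le2$ and $\omega(G)\le k$ has $O(k^2/\log k)$ vertices. It would be interesting to know how small $t$ can be.

The exponent of $f_r(n)$ remains unknown for every $r\ge3$. Kor\'andi and Tomon \cite{KT} suggested that the lower bound $1/(r+1)$ may already fail to be tight for $r=3$. By Theorem~\ref{thm:more}, there is little room left in this case.

\begin{problem}
Determine the exponent of $f_3(n)$, which lies between $1/4$ and $2/7$.
\end{problem}

\begin{thebibliography}{9}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} \textbf{29} (1980), 354--360.

\bibitem{CCC} W. Cames van Batenburg, M. Chudnovsky, L. Cook, J. Davies, S. Kim and S. Oum, On the chromatic number of the union of comparability graphs, arXiv:2606.09415 (2026).

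\bibitem{DT} A. Dumitrescu and G. T\'oth, Ramsey-type results for unions of comparability graphs, \emph{Graphs Combin.} \textbf{18} (2002), 245--251.

\bibitem{KT} D. Kor\'andi and I. Tomon, Improved Ramsey-type results for comparability graphs, \emph{Combin. Probab. Comput.} \textbf{29} (2020); arXiv:1810.00588.

\bibitem{LMPT} D. Larman, J. Matou\v{s}ek, J. Pach and J. T\"or\H{o}csik, A Ramsey-type result for convex sets, \emph{Bull. London Math. Soc.} \textbf{26} (1994), 132--136.

\bibitem{PT} J. Pach and I. Tomon, On the chromatic number of disjointness graphs of curves, \emph{J. Combin. Theory Ser. B} \textbf{144} (2020), 167--190.

\bibitem{T} I. Tomon, Coloring lines and Delaunay graphs with respect to boxes, arXiv:2301.10129 (2023).

\end{thebibliography}

\end{document}
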